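\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rN}{\mathcal{N}}
\newcommand{\rS}{\mathcal{S}}
\newcommand{\rW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\limdist}{\Longrightarrow}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Gaussian, tempered stable and stable limits for random walks in cooling random environments: a martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

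\begin{document}
\maketitle

\begin{abstract}
A Random Walk in Cooling Random Environment (RWCRE) moves in a random medium which is replaced by an independent copy at prescribed times. Suppose that the walk in the static one-dimensional medium has $s$-stable fluctuations, $1<s<2$, and that the $k$-th medium is kept for a time of order $k^a$. Avena, da Costa and Peterson proved that the limit law is Gaussian, generalized tempered stable or stable according as $a$ is below, at or above $1/(s-1)$. We give a short proof of this trichotomy, with all its constants. An exponential martingale and the law of large numbers for regeneration times yield one estimate on the characteristic function of the static walk, and the three regimes follow from it by evaluating Riemann sums. No large deviation estimate and no point process is needed. The estimate also gives the two limit theorems of these authors for general cooling sequences, the second under fewer hypotheses.
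\end{abstract}

\section{Context and overview}

\paragraph{Traps with a deadline.}
A one-dimensional Random Walk in Random Environment (RWRE) is slowed down by traps, that is, by stretches of the medium in which the local drift opposes the global one. In the regime $s\in(1,2)$ of Kesten, Kozlov and Spitzer~\cite{KKS75} the speed is positive, but the time lost in a trap has infinite variance, and the fluctuations are $s$-stable. The cooling model of Avena and den Hollander~\cite{AdH19} redraws the medium at deterministic times. Every trap then expires at the next resampling, and the limit law depends on whether this cut-off is felt on the scale of the fluctuations.

\paragraph{State of the art.}
Limit laws for RWCRE were found in \cite{AdH19,ACCH22} for recurrent media and for $s>2$, and in \cite{CPX23} for $s\in(0,1)$ and $s=2$. The case $s\in(1,2)$ is due to Avena, da Costa and Peterson~\cite{ACP}. Their main theorem, restated as Theorem~\ref{tri} below, establishes the crossover conjectured in \cite{AdH19} and identifies the critical law. The subject is surveyed in \cite{AdC26}. We know of no proof of the trichotomy other than the original one.

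\paragraph{The original proof.}
The argument in \cite{ACP} starts from the precise large deviation theorem of Buraczewski and Dyszewski~\cite{BD18}. It adds $L^p$ bounds, mean and variance asymptotics, and estimates on both tails of the static walk. The Gaussian limit then comes from Lindeberg's theorem. The other two limits come from the convergence of a point process, together with separate estimates on truncated means, on small jumps, on cooling intervals outside the range of \cite{BD18}, and on the last, incomplete interval.

\paragraph{The new proof at a glance.}
We never estimate the tails of the position $Z_T$ of the static walk. We split its path at regeneration times and stop each piece at the deadline $T$. Given the past, a piece is essentially a heavy-tailed variable truncated at the time that remains, so its conditional characteristic function can be written down. By the law of large numbers, the product of these conditional characteristic functions is nearly deterministic. It is therefore close to the characteristic function of the sum. The outcome, Theorem~\ref{key}, holds at all frequencies and serves all three regimes.

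The one substantial input is the tail of a single regeneration piece. It dates from \cite{KKS75}, involves neither deadlines nor cooling, and is an input of \cite{ACP} as well.

\paragraph{Related ideas.}
Dividing by a product of conditional characteristic functions is a classical device of martingale limit theory; see Jakubowski's principle of conditioning~\cite{J86} and \cite[Ch.~VIII]{JS03}. We use it in a quantitative form, with an error that can be summed over cooling intervals. Regeneration times are also used in \cite{ACP}, to obtain moment and tail bounds. Similar crossovers are known for superposed heavy-tailed traffic and renewal processes \cite{MRRS02,GK03} and for sums of truncated heavy-tailed variables \cite{CS12}.

\paragraph{Structure of the paper.}
Section~\ref{setting} fixes the notation and states the facts that we quote. Section~\ref{results} contains the results. The static estimate is proved in Section~\ref{static}, and the trichotomy is deduced in Sections~\ref{polyG}, \ref{profile} and~\ref{polyS}. Sections~\ref{genG} and~\ref{genS} treat general cooling maps and are not needed for the trichotomy. Appendix~\ref{regen} translates the estimates of \cite{KKS75} into the language of regeneration times, and Appendix~\ref{constant} checks that our constant $K_0$ is the one in \cite{ACP}.

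\section{Setting and Background}\label{setting}

\subsection{RWRE: the regime \texorpdfstring{$s\in(1,2)$}{1<s<2}}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$ and joint law $\mu$. Given $\omega$, the walk $Z$ starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. Throughout, $\PP$ and $\EE$ are annealed: they include the average over all environments. The letter $C$ denotes finite constants which may change from line to line.

\begin{definition}[{\bf $s$-canonical laws}]\label{canon}
Put $\rho_0=(1-\omega_0)/\omega_0$ and let $s\in(1,2)$. The law $\mu$ is \emph{$s$-canonical} if $\EE\log\rho_0<0$, $\EE\rho_0^s=1$, the variable $\log\rho_0$ is non-lattice, and $\EE\rho_0^{s+\epsilon}<\infty$ for some $\epsilon>0$.
\end{definition}

Such a law is fixed from now on. Let $H_n$ be the hitting time of $n$, and let $U^n_x$ count the steps from $x$ to $x-1$ before time $H_n$.

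\begin{proposition}[{\bf Classical facts} \cite{S75,KKS75}]\label{classical}\leavevmode
\begin{enumerate}
\item[(i)] With $v=(1-\EE\rho_0)/(1+\EE\rho_0)\in(0,1)$, we have $Z_n/n\to v$ a.s.\ and $\EE H_n=n/v$.
\item[(ii)] There is a Markov chain $(V_i)_{i\ge0}$ with $V_0=0$ such that, for each $n$, the vector $(U^n_n,\dots,U^n_0)$ has the law of $(V_0,\dots,V_n)$. The time $\nu=\min\{i\ge1:V_i=0\}$ has an exponentially decaying tail, and $W=\sum_{i<\nu}V_i$ satisfies $\PP(W>x)\sim c_Wx^{-s}$ for some $c_W>0$ \cite[Lemmas 2 and 6]{KKS75}.
\item[(iii)] $(Z_n-vn)/n^{1/s}\limdist\rS_s$, where, for some $b>0$,
\begin{equation}\label{stablecf}
\EE e^{iu\rS_s}=\exp\left\{-b|u|^s\left(1+i\sgn(u)\tan\tfrac{\pi s}{2}\right)\right\}.
\end{equation}
\end{enumerate}
\end{proposition}

Item (iii) serves only to define $\rS_s$ and its scale $b$.

The \emph{regeneration times} $R_1<R_2<\cdots$ are the times $t\ge1$ at which $\max_{i<t}Z_i<Z_t\le\min_{i\ge t}Z_i$. We use their standard renewal structure \cite{SZ99}. They are all finite. The initial path $(Z_i)_{i\le R_1}$ and the \emph{pieces}
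\[
(Z_{R_j+i}-Z_{R_j})_{0\le i\le R_{j+1}-R_j},\qquad j\ge1,
\]
are independent. Each piece has the law of $(Z_i)_{i\le R_1}$ conditioned on the event $\{Z_t\ge0\text{ for all }t\}$, which has positive probability. We write $(\zeta_i)_{0\le i\le L}$ for a generic piece and $D=\zeta_L$ for its displacement, so that $0\le\zeta_i\le D$.

\begin{lemma}[{\bf One regeneration piece}]\label{piece}
With $c_0=2^sc_W$,
\[
\PP(L>x)\sim c_0x^{-s},\qquad \EE D^2<\infty,\qquad \EE D=v\,\EE L,\qquad \EE R_1^\gamma<\infty\quad(0<\gamma<1).
\]
\end{lemma}

This known consequence of Proposition~\ref{classical}(i)--(ii) is proved in Appendix~\ref{regen}. We set
\begin{equation}\label{K0}
m=\EE L,\qquad K_0=\frac{c_0v^{s-1}}{m},\qquad \sigma_0^2=\frac{2K_0v^{3-s}}{(2-s)(3-s)}.
\end{equation}

\subsection{RWCRE: Cooling}

\begin{definition}[{\bf RWCRE}]
Given positive integers $(T_k)_{k\ge1}$, the \emph{cooling map} is $\tau(k)=T_1+\dots+T_k$, with $\tau(0)=0$. Let $Z^{(1)},Z^{(2)},\dots$ be independent copies of $Z$, each with its own environment. The RWCRE is
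\begin{equation}\label{sum}
X_n=\sum_{k\ge1}Z^{(k)}_{T_{k,n}},\qquad\text{where } T_{k,n}=(\tau(k)\wedge n)-(\tau(k-1)\wedge n).
\end{equation}
\end{definition}

Thus $\sum_kT_{k,n}=n$. If $\ell_n=\max\{\ell:\tau(\ell)\le n\}$, then $T_{k,n}=T_k$ for $k\le\ell_n$ and $T_{k,n}=0$ for $k>\ell_n+1$.

\subsection{Relevant Distributions}

Put
\[
h(x)=e^{ix}-1-ix,\qquad \kappa_u(y)=\frac{d}{dy}h(-uy)=iu(1-e^{-iuy}).
\]
For $y>0$ we have
\begin{equation}\label{kappa}
|\kappa_u(y)|\le\min\{2|u|,u^2y\},\qquad |\kappa_u(y)+u^2y|\le|u|^3y^2.
\end{equation}
If $\Lambda$ is a measure on $(0,\infty)$ which integrates $y\wedge y^2$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int h(-uy)\,\Lambda(dy)=\int_0^\infty\kappa_u(y)\,\Lambda\big((y,\infty)\big)\,dy.
\end{equation}

Three kinds of limit occur. The first is the standard Gaussian $\rN$, and the second is $\rS_s$. The third is the centered variable $\rW_\lambda$ with L\'evy density $\lambda$ on $(-\infty,0)$, defined by
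\[
\EE e^{iu\rW_\lambda}=\exp\int_0^\infty h(-uy)\,\lambda(-y)\,dy.
\]
Following \cite{ACP}, we call it \emph{generalized tempered stable} when $y^{s+1}\lambda(-y)$ is continuous and non-increasing, has a finite positive limit at $0$, and vanishes at $\infty$. The basic example is
\[
\lambda_{c,r}(-y)=c\,y^{-s-1}(1-y/r)_+,\qquad y>0.
\]

\section{Results}\label{results}

The first statement is \cite[Theorem 1]{ACP}.

\begin{theorem}[{\bf Trichotomy for polynomial cooling}]\label{tri}
Suppose that $T_k\sim Ak^a$ with $A,a\in(0,\infty)$.
\begin{itemize}
\item {\bf (Normal)} If $a<\frac1{s-1}$, then $(X_n-\EE X_n)/(Bn^\beta)\limdist\rN$, where
\[
\beta=\frac{a(3-s)+1}{2(a+1)},\qquad
B^2=\frac{2K_0v^{3-s}A^{\frac{2-s}{a+1}}(a+1)^{2\beta}}{(2-s)(3-s)(a(3-s)+1)}.
\]
\item {\bf (Critical)} If $a=\frac1{s-1}$, then $(X_n-\EE X_n)/n^{1/s}\limdist\rW_{\lambda_{c,r}}$, where
\[
c=K_0vs,\qquad r=v\left(\tfrac{s}{s-1}\right)^{1/s}A^{\frac{s-1}{s}}.
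\]
\item {\bf (Stable)} If $a>\frac1{s-1}$, then $(X_n-\EE X_n)/n^{1/s}\limdist\rS_s$.
\end{itemize}
\end{theorem}

With little extra work we also recover \cite[Theorems 2 and 3]{ACP}.

\begin{theorem}[{\bf General cooling maps}]\label{general}\leavevmode
\begin{enumerate}
\item[(a)] If $\max_{k\le\ell}T_k^2=o\big(\sum_{k\le\ell}T_k^{3-s}\big)$ as $\ell\to\infty$, then $(X_n-\EE X_n)/\sqrt{\Var X_n}\limdist\rN$.
\item[(b)] Suppose that $g$ is continuous on $[0,\infty)$, that $g(0)=0$, and that
\begin{equation}\label{gcond}
\lim_{\ell\to\infty}\frac1{\tau(\ell)}\sum_{k\le\ell}T_k\ind{T_k<x\tau(\ell)^{1/s}}=g(x),\qquad x>0.
\end{equation}
Then $(X_n-\EE X_n)/n^{1/s}\limdist\rW_{\lambda_g}+(1-g(\infty))^{1/s}\rS_s$, where the two terms are independent and
\[
\lambda_g(-y)=K_0y^{-s-1}\int_{y/v}^\infty\Big(vs-\frac{(s-1)y}{x}\Big)\,g(dx).
\]
\end{enumerate}
\end{theorem}

The last integral is continuous and non-increasing in $y$, with limits $vs\,g(\infty)$ at $0$ and $0$ at $\infty$. So $\rW_{\lambda_g}$ is generalized tempered stable, unless $g\equiv0$, in which case it vanishes.

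Both theorems rest on the following estimate for the static walk. For integers $T\ge0$ let
\begin{equation}\label{Psi}
\phi_T(u)=\EE e^{iu(Z_T-\EE Z_T)},\qquad
\Psi_T(u)=K_0\int_0^\infty\kappa_u(y)\,(vT-y)_+\,y^{-s}\,dy.
\end{equation}

\begin{theorem}[{\bf Stable RWRE: infinitely divisible approximation}]\label{key}
There are finite numbers $\eps_T$, tending to $0$ as $T\to\infty$, such that
\[
\big|\phi_T(u)-e^{\Psi_T(u)}\big|\le\eps_T\min\{T|u|^s,\;T^{3-s}u^2\}\qquad\text{for all }T\ge0,\ u\in\R.
\]
\end{theorem}

The factor $(vT-y)_+$ has a simple meaning: a trap can cost the walk a distance $y$ only if it is entered at least $y/v$ time units before the deadline.

\begin{remark}[{\bf Comparison of hypotheses}]
In \cite{ACP}, part (b) is proved under one of two additional conditions, (S1) and (S2). Neither is needed here. Under (S1) the limit stated there is $\rS_s$, and this agrees with (b). Indeed, (S1) includes the bound $\sum_{k\le\ell}T_k^{1/s}\le C\tau(\ell)^{1/s}$, so the average in \eqref{gcond} is at most $C(x\tau(\ell)^{1/s-1})^{1-1/s}$ and $g\equiv0$.

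We use the last condition of Definition~\ref{canon} only through Proposition~\ref{classical}. It can therefore be weakened to the condition $\EE[\rho_0^s\log^+\rho_0]<\infty$ of \cite{KKS75}. We do not revisit the construction of cooling maps with prescribed mixed limits in \cite[Theorem 4]{ACP}.
\end{remark}

\section{Proofs: RWRE asymptotics}\label{static}

\subsection{Preliminaries}

Two small terms will be discarded by means of the same inequality.

\begin{lemma}[{\bf Perturbation in $L^2$}]\label{perturb}
For square integrable real random variables $\xi,\xi'$, possibly dependent,
\[
|\EE h(\xi+\xi')-\EE h(\xi)|\le\big(2|\EE h(\xi)|\;\EE[\xi'^2]\big)^{1/2}+\tfrac12\EE[\xi'^2].
\]
\end{lemma}

\begin{proof}
We have $h(x+x')-h(x)=(e^{ix}-1)(e^{ix'}-1)+h(x')$. Apply the Cauchy--Schwarz inequality, using $|e^{ix}-1|^2=-2\operatorname{Re}h(x)$, $|e^{ix'}-1|\le|x'|$ and $|h(x')|\le x'^2/2$.
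\end{proof}

Next we reduce Theorem~\ref{key} to small frequencies. For $T\ge1$ and $u\ne0$ write
\[
q=\min\{|u|^s,T^{2-s}u^2\},\qquad w=Tq.
\]
The first bound in \eqref{kappa} gives
\begin{equation}\label{basic}
\int_0^{vT}|\kappa_u(y)|\,y^{-s}\,dy\le Cq,\qquad\text{and hence}\qquad|\Psi_T(u)|\le Cw.
\end{equation}
Also $\operatorname{Re}\Psi_T\le0$, by \eqref{fubini}. Let $\eps_0=0$ and $\eps_T=\sup_{u\ne0}|\phi_T(u)-e^{\Psi_T(u)}|/w$. This supremum is finite, because both functions are bounded by $1$ and equal $1+O(u^2)$ near $0$.

If $T|u|^s>J\ge1$, then $T|u|>1$, so $w=T|u|^s$ and the ratio in the supremum is at most $2/J$. It therefore suffices to prove that
\begin{equation}\label{goal}
\phi_T(u)-e^{\Psi_T(u)}=o(w)\qquad\text{if $T\to\infty$ and $u=u(T)\neq0$ satisfies } T|u|^s=O(1).
\end{equation}
Since $1<2/s<3-s$, in this regime we have
\begin{equation}\label{regime}
w=O(1),\qquad q\to0,\qquad u^2T^{2/s}=O(w),\qquad u^2=o(q).
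\end{equation}
(The third relation holds for each of the two terms in the minimum, and it implies the fourth.)

\subsection{The characteristic function: proof of Theorem~\ref{key}}

We prove \eqref{goal}. All bounds written with $O(\cdot)$ or $o(\cdot)$ are deterministic.

\paragraph{Step 1. Stopping the pieces at the deadline.}
For integers $t\ge0$ let
\[
Y(t)=\zeta_{L\wedge t}-v(L\wedge t),\qquad d(t)=\EE Y(t),
\]
and let $Y_j(t)$ be the copy of $Y(t)$ built from the $j$-th piece. The time left when that piece starts is $t_j=(T-R_j)_+$, which vanishes for $j\ge T$. Telescoping gives $Z_T-vT=M+Q$, with
\[
M=\sum_{j=1}^T\big(Y_j(t_j)-d(t_j)\big),\qquad Q=Z_{R_1\wedge T}-v(R_1\wedge T)+\sum_{j=1}^Td(t_j).
\]
Let $\cF_j$ be generated by the initial path and the first $j$ pieces. Then $t_j$ is $\cF_{j-1}$-measurable, while the $j$-th piece is independent of $\cF_{j-1}$. Hence $\EE M=0$ and $Z_T-\EE Z_T=M+(Q-\EE Q)$.

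The term $Q$ is small. We have $d(0)=0$, and $\EE[D-vL]=0$ gives $|d(t)|\le2\EE(L-t)_+\le Ct^{1-s}$ for $t\ge1$. The positive $t_j$ are distinct integers below $T$, so $|\sum_jd(t_j)|\le CT^{2-s}$. Choose $\gamma\in(2-2/s,1)$. Then $\EE(R_1\wedge T)^2\le T^{2-\gamma}\EE R_1^\gamma$. Since $2-\gamma$ and $4-2s$ are both less than $2/s$, we get $\EE Q^2=o(T^{2/s})$. By \eqref{regime},
\begin{equation}\label{Q}
\Var(uQ)=o(w).
\end{equation}

\paragraph{Step 2. One stopped piece.}
Let
\[
\eta(t)=\EE e^{iu(Y(t)-d(t))}-1=\EE h\big(u(Y(t)-d(t))\big).
\]
By \eqref{fubini}, \eqref{basic} and the bound $\PP(vL>y)\le Cy^{-s}$,
\[
\EE h\big(-uv(L\wedge t)\big)=\int_0^{vt}\kappa_u(y)\,\PP(vL>y)\,dy=O(q),\qquad 0\le t\le T.
\]
The difference between $Y(t)-d(t)$ and $-v(L\wedge t)$ is at most $D+C$ in absolute value. Since $\EE D^2<\infty$ and $u^2=o(q)$, Lemma~\ref{perturb} shows that, uniformly in $0\le t\le T$,
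\begin{equation}\label{eta}
\eta(t)=\int_0^{vt}\kappa_u(y)\,\PP(vL>y)\,dy+o(q)=O(q).
\end{equation}

\paragraph{Step 3. Summing over the pieces.}
Let $N(x)=\#\{j\ge1:R_j<x\}$. For $y>0$, the inequality $y<vt_j$ means $R_j<T-y/v$. So \eqref{eta} gives
\[
\sum_{j=1}^T\eta(t_j)=\int_0^{vT}\kappa_u(y)\,\PP(vL>y)\,N(T-y/v)\,dy+o(w).
\]
We make two replacements in this integral.

First, $N(x)/x\to1/m$ a.s.\ by the law of large numbers. Hence the variable
\[
\delta_T=T^{-1}\sup_{0\le x\le T}|N(x)-x/m|\le1
\]
tends to $0$ a.s.\ and in $L^1$. By \eqref{basic}, replacing $N(T-y/v)$ by $(vT-y)/(vm)$ costs at most $C\delta_Tw$.

Second, given $\epsilon>0$, choose $y_0$ such that $|\PP(vL>y)-c_0v^sy^{-s}|\le\epsilon y^{-s}$ for $y\ge y_0$. Replacing $\PP(vL>y)$ by $c_0v^sy^{-s}$ costs at most $C\epsilon w$ on $\{y\ge y_0\}$, and at most $CTu^2y_0^{2-s}=o(w)$ on $\{y<y_0\}$.

Since $c_0v^s/(vm)=K_0$, the resulting integral is $\Psi_T(u)$. Thus
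\begin{equation}\label{LLN}
\EE\Big|\sum_{j=1}^T\eta(t_j)-\Psi_T(u)\Big|=o(w).
\end{equation}

\paragraph{Step 4. The exponential martingale.}
By \eqref{eta} and \eqref{regime}, for large $T$,
\[
\Pi:=\prod_{j=1}^T\big(1+\eta(t_j)\big)=\exp\Big\{\sum_{j=1}^T\eta(t_j)+O(Tq^2)\Big\},\qquad Tq^2=o(w).
\]
This exponent and $\Psi_T(u)$ are both $O(w)=O(1)$. Therefore $|1/\Pi|\le C$, and \eqref{LLN} gives $\EE|\Pi-e^{\Psi_T(u)}|=o(w)$.

The factor $1+\eta(t_j)$ is the conditional expectation of $e^{iu(Y_j(t_j)-d(t_j))}$ given $\cF_{j-1}$. Conditioning successively on $\cF_{T-1},\dots,\cF_0$, we find $\EE[e^{iuM}/\Pi]=1$. Consequently
\[
\big|\EE e^{iuM}-e^{\Psi_T(u)}\big|=\Big|\EE\Big[\frac{e^{iuM}}{\Pi}\big(\Pi-e^{\Psi_T(u)}\big)\Big]\Big|=o(w).
\]
In particular $\EE h(uM)=\EE e^{iuM}-1=O(w)$. Apply Lemma~\ref{perturb} to the centered variables $\xi=uM$ and $\xi'=u(Q-\EE Q)$. By \eqref{Q}, it gives $\phi_T(u)-\EE e^{iuM}=o(w)$. This proves \eqref{goal}. \qed

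\section{Proofs: Gaussian limits}

The summands in \eqref{sum} are independent, and $|\prod z_k-\prod z_k'|\le\sum|z_k-z_k'|$ for points of the closed unit disc. So Theorem~\ref{key} gives, for every cooling map,
\begin{equation}\label{master}
\Big|\EE e^{iu(X_n-\EE X_n)}-\exp\sum_k\Psi_{T_{k,n}}(u)\Big|
\le\sum_k\eps_{T_{k,n}}\min\{T_{k,n}|u|^s,\;T_{k,n}^{3-s}u^2\}.
\end{equation}
The second bound in \eqref{kappa} gives, for all $T$ and $u$,
\begin{equation}\label{taylor}
\Psi_T(u)=-\tfrac12\sigma_0^2T^{3-s}u^2\,\big(1+O(T|u|)\big).
\end{equation}

\subsection{Polynomial cooling: the normal case of Theorem~\ref{tri}}\label{polyG}

If $T_k\sim Ak^a$, then $n\sim A\ell_n^{a+1}/(a+1)$. Therefore
\begin{equation}\label{Tstar}
\max_kT_{k,n}\sim T_n^*:=A\ell_n^a\sim A^{\frac1{a+1}}\big((a+1)n\big)^{\frac a{a+1}}
\end{equation}
and
\[
\sigma_0^2\sum_kT_{k,n}^{3-s}\sim\frac{\sigma_0^2A^{3-s}\,\ell_n^{a(3-s)+1}}{a(3-s)+1}\sim B^2n^{2\beta}.
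\]
Fix $\theta\in\R$ and take $u=\theta/(Bn^\beta)$. The condition $a<1/(s-1)$ is equivalent to $a/(a+1)<\beta$, so $|u|T_n^*\to0$. By \eqref{taylor}, $\sum_k\Psi_{T_{k,n}}(u)\to-\theta^2/2$.

For fixed $J$, the number of $k$ with $0<T_{k,n}\le J$ stays bounded. The right side of \eqref{master} thus has upper limit at most $\theta^2\sigma_0^{-2}\sup_{T>J}\eps_T$. Let $J\to\infty$ and apply L\'evy's continuity theorem. \qed

\subsection{General cooling maps: proof of Theorem~\ref{general}(a)}\label{genG}

Divide the bound of Theorem~\ref{key} by $u^2$ and let $u\to0$. By \eqref{taylor},
\[
|\Var Z_T-\sigma_0^2T^{3-s}|\le2\eps_TT^{3-s}.
\]
As $\Var Z_T>0$ for each $T\ge1$, it follows that $\Var Z_T\ge T^{3-s}/C$. We now conclude as in \cite{ACP}. Since $T_{\ell+1}^{3-s}\le T_{\ell+1}^2$, the hypothesis gives $\sum_{k\le\ell+1}T_k^{3-s}\sim\sum_{k\le\ell}T_k^{3-s}$, and hence $\max_kT_{k,n}=o(\sqrt{\Var X_n})$. The centered summands in \eqref{sum} are bounded by $2T_{k,n}$, so Lindeberg's condition holds. \qed

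\section{Proofs: tempered stable and stable limits}

\subsection{A criterion on the scale \texorpdfstring{$n^{1/s}$}{n to the 1/s}}\label{profile}

On this scale the cooling map matters only through the function
\[
F_n(y)=\frac1n\sum_k\big(T_{k,n}-yn^{1/s}/v\big)_+\in[0,1],\qquad y>0.
\]

\begin{lemma}[{\bf From $F_n$ to the limit law}]\label{criterion}
Let $X_n=\sum_kZ^{(k)}_{T_{k,n}}$, where the $T_{k,n}$ are any non-negative integers with $\sum_kT_{k,n}=n$. Suppose that $F_n\to F$ pointwise as $n\to\infty$, possibly along a subsequence. Then, for every $\theta\in\R$,
\begin{equation}\label{limitcf}
\EE e^{i\theta(X_n-\EE X_n)/n^{1/s}}\longrightarrow\exp\Big\{K_0v\int_0^\infty\kappa_\theta(y)\,y^{-s}F(y)\,dy\Big\}.
\end{equation}
For $F\equiv1$, the limit is the characteristic function of $\rS_s$.
\end{lemma}

\begin{proof}
Take $u=\theta n^{-1/s}$ in \eqref{master}. Use the first term of the minimum when $T_{k,n}>J$, and the second otherwise. The error is at most
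\[
|\theta|^s\sup_{T>J}\eps_T+CJ^{2-s}\theta^2n^{1-2/s},
\]
which vanishes as $n\to\infty$ and then $J\to\infty$. Rescaling $y$ by $n^{1/s}$ in \eqref{Psi} gives the identity
\[
\sum_k\Psi_{T_{k,n}}(u)=K_0v\int_0^\infty\kappa_\theta(y)\,y^{-s}F_n(y)\,dy.
\]
Now \eqref{limitcf} follows from \eqref{kappa} and dominated convergence.

For $F\equiv1$ we use the standard integral
\[
\int_0^\infty\kappa_\theta(y)\,y^{-s}\,dy=-\Gamma(1-s)\,|\theta|^se^{i\sgn(\theta)\pi s/2}.
\]
It shows that the limit has the form \eqref{stablecf}, with $b'=K_0v\,\Gamma(1-s)\cos\frac{\pi s}2$ in place of $b$. The static walk is the case $T_{1,n}=n$, for which $F\equiv1$. Centering does not affect the modulus of a characteristic function, so Proposition~\ref{classical}(iii) forces $b'=b$.
\end{proof}

\subsection{Polynomial cooling: the critical and stable cases of Theorem~\ref{tri}}\label{polyS}

Let $T_n^*$ be as in \eqref{Tstar}. We have $\max_{k\le\ell_n}|T_k/T_n^*-(k/\ell_n)^a|\to0$ and $\ell_nT_n^*/n\to a+1$, and the incomplete interval has length $o(n)$. Suppose that $yn^{1/s}/(vT_n^*)\to z\in[0,\infty)$. Then $F_n(y)$ is asymptotically a Riemann sum, and
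\[
F_n(y)\longrightarrow(a+1)\int_0^1(x^a-z)_+\,dx=\big(1-(a+1)z+az^{\frac{a+1}a}\big)\ind{z<1}.
\]

If $a>1/(s-1)$, then $a/(a+1)>1/s$, so $z=0$ for every $y$. Thus $F\equiv1$, and the limit is $\rS_s$.

If $a=1/(s-1)$, then \eqref{Tstar} reads $vT_n^*\sim rn^{1/s}$, so $z=y/r$. With $c=K_0vs$,
\[
K_0v\,y^{-s}F(y)=K_0v\Big(y^{-s}-\frac{s\,y^{1-s}}{(s-1)r}+\frac{r^{-s}}{s-1}\Big)\ind{y<r}=\int_y^\infty\lambda_{c,r}(-t)\,dt.
\]
By \eqref{fubini}, the limit in \eqref{limitcf} is the characteristic function of $\rW_{\lambda_{c,r}}$. The proof of Theorem~\ref{tri} is complete. \qed

\subsection{General cooling maps: proof of Theorem~\ref{general}(b)}\label{genS}

Let $G_n(x)=n^{-1}\sum_kT_{k,n}\ind{T_{k,n}<xn^{1/s}}$. Hypothesis \eqref{gcond} says that $G_{\tau(\ell)}\to g$. The convergence is locally uniform, since the functions are monotone and $g$ is continuous.

We first show that $G_n\to g$ along all $n$. Fix $x>0$, let $\tau(\ell)\le n\le\tau(\ell+1)$, and put $p=\tau(\ell)/n$. The last interval contributes at most $xn^{1/s-1}$ to $G_n(x)$, so
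\[
G_n(x)=p\,G_{\tau(\ell)}(xp^{-1/s})+o(1)=p\,g(xp^{-1/s})+o(1)\qquad(\ell\to\infty).
\]
This is uniform in $p$, because both main terms lie in $[0,p]$. If $g\equiv0$, we are done. Otherwise take $n=\tau(\ell+1)$. Every limit point $p_*$ of $\tau(\ell)/\tau(\ell+1)$ satisfies $g(x)\le p_*g(\infty)$ for all $x$, so $p_*=1$. Hence $p\to1$ uniformly, and again $G_n\to g$.

The function $x\mapsto1\wedge\frac{y}{vx}$ is continuous on $[0,\infty)$ and vanishes at infinity. Therefore
\[
F_n(y)=1-\int\Big(1\wedge\frac y{vx}\Big)G_n(dx)\longrightarrow\big(1-g(\infty)\big)+\int_{y/v}^\infty\Big(1-\frac y{vx}\Big)g(dx).
\]
In \eqref{limitcf}, the constant term produces the characteristic function of $(1-g(\infty))^{1/s}\rS_s$. The other term produces that of $\rW_{\lambda_g}$, by \eqref{fubini} and the identity
\begin{align*}
\int_y^\infty\lambda_g(-t)\,dt&=K_0\int_{y/v}^\infty\int_y^{vx}\Big(vs\,t^{-s-1}-\frac{s-1}x\,t^{-s}\Big)dt\,g(dx)\\
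&=K_0v\,y^{-s}\int_{y/v}^\infty\Big(1-\frac y{vx}\Big)g(dx).
\end{align*}
This proves (b). \qed

\appendix

\section{RWRE: regeneration times}\label{regen}

We prove Lemma~\ref{piece}. The link between regeneration pieces and the chain $V$ appears in \cite{KZ08} for excited walks and is used for RWRE in \cite{ACP}. Sharper moment bounds on $R_1$ are in \cite{GP19}.

Let $p_0=\PP(Z_t\ge0\text{ for all }t)$ and $I_n=\{U^n_x>0\text{ for }0<x<n\}$. Then
\[
\{Z_{R_1}=n\}=I_n\cap\{Z_t\ge n\text{ for all }t\ge H_n\},
\]
and $R_1=H_n$ on this event. Given $\omega$, the law of the path up to $H_n$ depends only on $(\omega_x)_{x<n}$. The probability of never going below $n$ afterwards depends only on $(\omega_x)_{x\ge n}$. So, for every event $E$ determined by the path up to $H_n$,
\begin{equation}\label{factor}
\PP(E,\ Z_{R_1}=n)=p_0\,\PP(E\cap I_n).
\end{equation}
On $\{Z_{R_1}=n\}$, the walk stays non-negative exactly when $U^n_0=0$. Also $H_n=n+2\sum_xU^n_x$. By \eqref{factor} and Proposition~\ref{classical}(ii),
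\[
\PP(D=n,\ L=l)=\PP(I_n,\ U_0^n=0,\ H_n=l)=\PP(\nu=n,\ \nu+2W=l).
\]
Thus $(D,L)$ has the law of $(\nu,\nu+2W)$. In particular $\EE D^2<\infty$, and the tail of $L$ follows from
\[
\PP(2W>x)\le\PP(L>x)\le\PP(2W>x-\sqrt x)+\PP(\nu>\sqrt x).
\]
The ratio $Z_{R_j}/R_j$ converges both to $v$ and to $\EE D/\EE L$, so $\EE D=v\,\EE L$. Finally, \eqref{factor} gives $\PP(Z_{R_1}=n)\le\PP(I_n)=\PP(\nu\ge n)$. For $0<\gamma<1$, H\"older's inequality yields
\[
\EE R_1^\gamma=\sum_{n\ge1}\EE\big[H_n^\gamma\ind{Z_{R_1}=n}\big]\le\sum_{n\ge1}(n/v)^\gamma\,\PP(\nu\ge n)^{1-\gamma}<\infty.
\]
This completes the proof. \qed

\section{The constant \texorpdfstring{$K_0$}{K0}}\label{constant}

In \cite{ACP}, $K_0$ denotes the constant in the large deviation theorem of \cite{BD18}. It is determined by the special case
\begin{equation}\label{BD}
\lim_{T\to\infty}T^{s-1}\,\PP(Z_T-vT<-yT)=K_0(v-y)y^{-s},\qquad0<y<v.
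\end{equation}
We derive \eqref{BD} with $K_0$ as in \eqref{K0}, which shows that the two definitions agree.

Apply Lemma~\ref{criterion} to $\lfloor T^{s-1}\rfloor$ intervals of length $T$. Here $n^{1/s}\sim T$ and $F(y)=(1-y/v)_+$. So the sum of $\lfloor T^{s-1}\rfloor$ independent copies of $\xi_T=(Z_T-\EE Z_T)/T$ converges in law. By \eqref{fubini}, the limit is infinitely divisible, and its L\'evy measure gives mass $K_0(v-y)_+y^{-s}$ to $(-\infty,-y)$. Moreover $\xi_T\to0$ in probability.

Whenever the row sums of an infinitesimal array of independent variables converge in law, the sums of their left tails at $-y$ converge to the L\'evy measure of $(-\infty,-y)$, at every continuity point $y>0$ \cite[\S25]{GK54}. Hence $T^{s-1}\PP(\xi_T<-y)\to K_0(v-y)_+y^{-s}$. This limit is continuous in $y$ and $\EE Z_T/T\to v$, so \eqref{BD} follows by monotonicity. \qed

\end{document}
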